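\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exact Recovery of Individual Bethe Rapidities from the Spatial Density of a Quenched Lieb--Liniger Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the many-body spatial density of an expanding Lieb--Liniger gas determines every individual Bethe rapidity of the trapped state, and not only their smooth distribution.

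The gas starts in an arbitrary Bethe eigenstate of a hard-wall box of length $L_0$, and one wall is suddenly moved away. We show that the average of an explicit product over the asymptotic velocities of the atoms gives the transfer-matrix eigenvalue of the \emph{original} box. The identity is exact for every particle number $N$ and every repulsive coupling. The rapidities then follow from $N$ linear equations.

We also show that polynomial resources suffice. At fixed density, coupling and rapidity cutoff, and for large $N$, an explicit procedure returns all $N$ Bethe quantum numbers exactly, with high probability. The expansion time, the size of the final box and the number of images that it needs are polynomial in $N$.

Ballistic expansion therefore distinguishes the exponentially many eigenstates that share one thermodynamic rapidity distribution.
\end{abstract}

\section{Introduction}

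Bethe rapidities entered physics as labels \cite{Bethe,LL}. They were the unknowns of a system of transcendental equations, to be eliminated once the energy had been computed. Free expansion has since made them objects of measurement. When an integrable gas is released along a line, its atoms sort themselves by velocity, stop colliding, and carry the conserved rapidities to the detector.

This picture goes back to Sutherland \cite{Suth}. For impenetrable bosons, where Girardeau's mapping \cite{Gir} applies, it is the dynamical fermionization of Refs.~\cite{RM,MG}. At finite coupling, Juki\'c \emph{et al.}\ \cite{Jukic1,Jukic2} expressed the asymptotic wave function and density in terms of the initial state. Campbell, Gangardt and Kheruntsyan \cite{CGK} related the late-time profile to the thermodynamic rapidity distribution of the trapped gas, and Mei \emph{et al.}\ \cite{Mei} studied the lattice analogue. Rapidity distributions are now measured in this way \cite{Wilson,Malvania,Dubois}.

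Datta, Rejcek, Datta and Olshanii \cite{Datta} considered a geometric quench from a box $(0,L_0)$ to a larger box $(0,L)$. From Monte Carlo calculations they reported that the density becomes stationary in the variable $x/t$, and they proposed the many-body density as a route to the Bethe rapidities. Their comparison with the Bethe ansatz is qualitative, and they do not extract any rapidity.

There is an obstacle to doing so. Moving the wall changes the conserved quantities. A box eigenstate with sharp rapidities $\lambda_1,\dots,\lambda_N$ becomes a continuous superposition of scattering states, so the measured velocities are random and differ from the $\lambda_a$. The thermodynamic results above are insensitive to this difference. For the same reason they cannot separate the exponentially many eigenstates that have the same smooth distribution.

Our objective is to remove this obstacle. In units $\hbar=2m=1$, let $k_j$ be the long-time value of $x_j/2t$, and form from each image the product
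\begin{equation}\label{stat}
\A(z;k)=\prod_{j=1}^N\frac{(z+ic)^2-k_j^2}{z^2-k_j^2},\qquad \Im z>0,
\end{equation}
where $c$ is the coupling. Theorem~\ref{T1} shows that the average of \eqref{stat} yields the transfer-matrix eigenvalue of the trapped state, and hence each $\lambda_a$, with no approximation. Theorem~\ref{T2} shows that polynomially many images, taken after a polynomially long expansion in a finite box, identify the state exactly.

To our knowledge both results are new. The closest earlier work is that of Mossel, Palacios and Caux \cite{MPC}, who showed that geometric-quench overlaps, including those with open boundaries, are Slavnov determinants \cite{Slavnov,Wang,KKMNST}; see also Ref.~\cite{Sot}. That solves the forward problem, from rapidities to amplitudes, whereas we solve the inverse one. We also use several known ideas. Products such as \eqref{stat} are eigenvalues of monodromy matrix elements in the quantum inverse scattering method \cite{KBI}. The transfer matrix of a box is due to Sklyanin \cite{Skl}, and the equation linking it to the rapidities is due to Baxter \cite{Baxter}. Transfer-matrix eigenvalues have been used to find root patterns from numerically computed wave functions \cite{Ji}. Here the eigenvalue is obtained from position measurements alone.

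The paper is arranged as follows. Sec.~2 sets up the quench and connects the asymptotic density with the transfer matrix. Sec.~3 proves and discusses the two theorems. Sec.~4 concludes.

\section{Theoretical Basis for the Recovery of the Bethe Rapidities}

\subsection{The Model and the Quench Protocol}

Let $H_\ell$ be the bosonic Hamiltonian
\begin{equation}
H_\ell=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
\end{equation}
with hard walls at $0$ and $\ell$. Write $H=H_\infty$ for the half-line. We work in the sector $\CC_N=\{0<x_1<\dots<x_N\}$, where the interaction is the boundary condition $(\partial_{j+1}-\partial_j)\psi=c\psi$ at $x_j=x_{j+1}$. The operator is defined by the quadratic form
\[
\mathcal E[\psi]=\int_{\CC_N}|\nabla\psi|^2+c\sum_{j<N}\int_{x_j=x_{j+1}}|\psi|^2
\]
on the $H^1$ functions that vanish at the walls.

Let $W$ be the group of permutations and sign changes of $k=(k_1,\dots,k_N)$. Gaudin's wave functions \cite{Gaudin} are
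\begin{equation}\label{psi}
\psi_k(x)=\sum_{w\in W}C(wk)\,e^{i(wk)\cdot x},\qquad
C(k)=\prod_j\frac1{2ik_j}\prod_{i<j}f(k_j,k_i),
\end{equation}
where
\[
f(u,v)=\frac{(u-ic)^2-v^2}{u^2-v^2}.
\]
They satisfy the contact conditions, vanish at $x_1=0$ and have energy $\sum_jk_j^2$. A $W$-invariant function cannot have a simple pole on a mirror $k_j=0$ or $k_i=\pm k_j$. Hence $\psi_k(x)$ is entire in $k$. Also $\overline{\psi_k}=\psi_{\bar k}$.

We write $k\setminus j$ for the list $k$ with $k_j$ removed, and $k^{j\to z}$ for the list with $k_j$ replaced by $z$. Put $x'=(x_1,\dots,x_{N-1})$ and
\[
B(u;q)=\frac{e^{iuL_0}}{2iu}\prod_lf(u,q_l).
\]
Sorting \eqref{psi} by the momentum of the last particle gives
\begin{equation}\label{last}
\psi_k(x)=\sum_j\sum_{\eps=\pm1}B(\eps k_j;k\setminus j)\,e^{i\eps k_j(x_N-L_0)}\,\psi_{k\setminus j}(x').
\end{equation}
In particular
\begin{equation}\label{beta}
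\psi_k(x',L_0)=\sum_j\beta_j(k)\,\psi_{k\setminus j}(x'),\qquad
\beta_j(k)=\sum_{\eps=\pm1}B(\eps k_j;k\setminus j).
\end{equation}

A \emph{Bethe state} of $H_{L_0}$ is labelled by integers $1\le I_1<\dots<I_N$. Its rapidities $0<\lambda_1<\dots<\lambda_N$ are the unique real solution \cite{Gaudin} of $Z(\lambda_a)=\pi I_a$, where
\begin{equation}\label{Z}
Z(x)=xL_0-\arctan\frac{2x}c+\sum_b\Big[\arctan\frac{x-\lambda_b}c+\arctan\frac{x+\lambda_b}c\Big].
\end{equation}
These equations imply $\beta_a(\lambda)=0$ for all $a$. Equivalently, the nonzero numbers
\begin{equation}\label{r}
r_a=e^{i\lambda_aL_0}\prod_{b\ne a}f(\lambda_a,\lambda_b)
\end{equation}
are real. The ground state has $I_a=a$.

The initial state $\Psi$ is $\psi_\lambda$ on the box $x_N<L_0$, extended by zero. It belongs to the form domain of $H$ and has energy $E=\sum_a\lambda_a^2$. At $t=0$ the right wall is moved from $L_0$ to $L$. An \emph{image} is a measurement of all $N$ positions at time $t$, that is, one sample of the many-body density. We take $L=\infty$ until Sec.~3.3.

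\subsubsection{Density Dynamics}

Define
\[
\hat\psi(k)=\int_{\CC_N}\psi_k(x)\psi(x)\,dx,\qquad d\mu(k)=\frac{dk}{(2\pi)^N|C(k)|^2}.
\]
The following lemma is known in essence \cite{HO,TW,Jukic1}. We include a proof in our conventions.

\begin{lemma}\label{L1}
The map $\psi\mapsto\hat\psi$ is unitary from $L^2(\CC_N)$ onto $L^2(\CC_N,d\mu)$ and turns $H$ into multiplication by $|k|^2$. With $\hat\psi$ extended $W$-invariantly, its inverse is
\begin{equation}\label{inv}
\psi(x)=\int_{\R^N}\frac{\hat\psi(k)}{C(-k)}\,e^{ik\cdot x}\,\frac{dk}{(2\pi)^N}.
\end{equation}
If $\|\psi\|=1$, the law of $x/2t$ in the state $e^{-itH}\psi$ converges in total variation to $|\hat\psi|^2d\mu$.
\end{lemma}

\begin{proof}
For $g,h\in C_c^\infty(\CC_N)$, the $W$-invariance of $|C(k)|^2=C(k)C(-k)$ gives
\[
\int_{\CC_N}\hat g\hat h\,d\mu=\sum_{w\in W}\int_{\R^N}\frac{dk}{(2\pi)^N}\frac{C(-wk)}{C(-k)}\iint h(x)g(y)\,e^{ik\cdot(x-w^{-1}y)}\,dx\,dy .
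\]
The ratio of the $C$'s is $\pm\prod_\alpha(\alpha\cdot k-ic)/(\alpha\cdot k+ic)$. Here $\alpha$ runs over those vectors $e_j\pm e_i$, $i<j$, that are negative on $w^{-1}\CC_N$. This ratio has the form $\int e^{ik\cdot s}d\nu(s)$, with $\nu$ a finite measure on the cone generated by these $\alpha$. So only points with $x-w^{-1}y=-s$ contribute. Since $\alpha\cdot(x-w^{-1}y)>0$ for each such $\alpha$, this forces $s=0$, and then $w=1$. The sum equals $\int gh$, so the map is an isometry.

Its adjoint sends $F\in C_c^\infty(\CC_N)$ to the function \eqref{inv} with $F$ in place of $\hat\psi$. This is the restriction of a Schwartz function that obeys the boundary conditions. It lies in the domain of $H$, and $e^{-itH}$ acts by multiplying $F$ by $e^{-it|k|^2}$. The evolution is therefore a free evolution on $\R^N$, restricted to $\CC_N$. For a free evolution of $L^2$ data, the density of $x/2t$ converges in $L^1$ to the momentum density \cite[Theorem IX.31]{RS}, which here is $|F/C|^2/(2\pi)^N$. As the norm is conserved, the adjoint is an isometry too. The remaining statements follow by density.
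\end{proof}

Let $S(k)=\hat\Psi(k)$, so that $S(\lambda)=\|\Psi\|^2$. The asymptotic many-body density is the probability law
\begin{equation}\label{law}
d\nu_\lambda(k)=\frac{S(k)^2}{S(\lambda)}\,d\mu(k).
\end{equation}
We write $\E$ for averages with respect to it.

\subsection{Correspondence between the Asymptotic Density and the Transfer Matrix}

Let $\mathcal B_N\subset L^2(\CC_N)$ consist of the functions supported in the box $x_N\le L_0$. Let $\mathcal P_N$ consist of the $W$-invariant entire functions $F$ such that $k_1\cdots k_NF(k)$ is the Fourier transform of an $L^2$ function on $[-L_0,L_0]^N$. For $N=0$ both spaces are $\mathbb C$.

We use the following test. A $W$-invariant entire $F$ belongs to $\mathcal P_N$ if
\begin{itemize}
\item[(a)] some nonzero polynomial multiple of $F$ is bounded by a polynomial in $|k|$ times $e^{L_0\sum_j|\Im k_j|}$, and
\item[(b)] $k_1\cdots k_NF$ is square integrable on $\R^N+ib$ for some $b\in\R^N$.
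\end{itemize}
Indeed, the bound in (a) survives division by a polynomial when the quotient is entire. By the Paley--Wiener--Schwartz theorem, $k_1\cdots k_NF$ is then the transform of a distribution on the cube \cite[Sec.~7.3]{Hor}. By (b) this distribution is an $L^2$ function.

\begin{lemma}\label{L2}
The transform maps $\mathcal B_N$ onto $\mathcal P_N$.
\end{lemma}

\begin{proof}
If $\psi\in\mathcal B_N$, then \eqref{psi} shows that $\hat\psi$ passes the test with $b=(1,2,\dots,N)$, because $k_1\cdots k_NC(wk)$ is bounded on $\R^N+ib$. Conversely, let $F\in\mathcal P_N$. The function $F/C(-k)$ is $k_1\cdots k_NF$ times a rational function. For real $k_1,\dots,k_{N-1}$, that rational function is bounded and analytic in $\Im k_N\ge0$. So $e^{ik_NL_0}F/C(-k)$ lies in the Hardy space of the upper half-plane in $k_N$, and \eqref{inv} vanishes for $x_N>L_0$.
\end{proof}

For $\Im z>0$, let $\A(z)$ be the bounded operator that multiplies $\hat\psi(k)$ by $\A(z;k)=\prod_jf(-z,k_j)$. Put
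\[
\kappa(z)=ic(2z+ic)e^{izL_0},\qquad
\gamma_j(z;k)=\sum_{\eps=\pm1}\frac{iB(\eps k_j;k\setminus j)}{z+\eps k_j}.
\]
The key fact is that $\A(z)$ moves at most one particle out of the box, and does so in an explicit way.

\begin{proposition}\label{P1}
Let $\psi\in\mathcal B_N$ and $\Im z>0$. Then $\A(z)\psi=\Phi_{\rm in}+\Phi_{\rm out}$, where $\Phi_{\rm in}\in\mathcal B_N$ and
\begin{align}
\hat\Phi_{\rm in}(k)&=\A(z;k)\hat\psi(k)+\kappa(z)\sum_j\gamma_j(z;k)\,\hat\psi(k^{j\to z}),\label{in}\\
\Phi_{\rm out}(x)&=\mathbf 1_{x_N>L_0}\,e^{iz(x_N-L_0)}\,Y(x').\label{out}
\end{align}
Here $Y\in\mathcal B_{N-1}$ has the transform $\hat Y(q)=-\kappa(z)\hat\psi(q,z)$.
\end{proposition}

\begin{proof}
Since $\hat\psi(\cdot,z)\in\mathcal P_{N-1}$, Lemma~\ref{L2} provides $Y$. Define $\Phi_{\rm out}$ by \eqref{out}. By \eqref{last},
\[
\hat\Phi_{\rm out}(k)=\sum_j\gamma_j(z;k)\,\hat Y(k\setminus j).
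\]
So the right side of \eqref{in} is $\A(z;k)\hat\psi-\hat\Phi_{\rm out}$, and it remains to show that it lies in $\mathcal P_N$.

It is $W$-invariant, so it has no poles on the mirrors. Near $k_j=z$ the singular parts are
\[
\A(z;k)\simeq-\frac{ic(2z+ic)}{2z(k_j-z)}\,\A(z;k\setminus j),\qquad
\gamma_j(z;k)\simeq\frac{e^{-izL_0}}{2z(k_j-z)}\,\A(z;k\setminus j).
\]
They cancel in \eqref{in}, and the poles at $k_j=-z$ cancel by symmetry. The function is therefore entire. It passes the test with $b_j=\Im z+j$.
\end{proof}

The operator $\A(z)$ is symmetric for the bilinear form $\int gh$, because $\psi_k$ is real for real $k$. Hence \eqref{in} says that the compression $\A_0(z)$ of $\A(z)$ to the box acts on Gaudin's functions as
\begin{equation}\label{act}
\A_0(z)\psi_k=\A(z;k)\psi_k+\kappa(z)\sum_j\gamma_j(z;k)\,\psi_{k^{j\to z}}\qquad(x_N<L_0).
\end{equation}
By the same cancellation of poles, the right side is entire in $(z,k)$. We use it to define $\A_0(z)\psi_k$ for all complex $z$.

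Introduce $Q_k(z)=\prod_j(z^2-k_j^2)$, $\omega(z)=2z(4z^2+c^2)$, and
\begin{align}
(\D P)(z)&=(2z-ic)e^{-izL_0}P(z+ic)+(2z+ic)e^{izL_0}P(z-ic),\\
\Lambda_k(z)&=(\D Q_k)(z)/Q_k(z),\\
\mathcal T(z)&=(2z-ic)e^{-izL_0}\A_0(z)+(2z+ic)e^{izL_0}\A_0(-z).
\end{align}
Since $\gamma_j(z;k)-\gamma_j(-z;k)=2iz\beta_j(k)/(z^2-k_j^2)$, Eq.~\eqref{act} gives
\begin{equation}\label{transfer}
\mathcal T(z)\psi_k=\Lambda_k(z)\psi_k-c\,\omega(z)\sum_j\frac{\beta_j(k)}{z^2-k_j^2}\,\psi_{k^{j\to z}}.
\end{equation}
This is the familiar action of an open transfer matrix \cite{Skl}. For a Bethe state the sum vanishes:
\begin{equation}\label{eig}
\mathcal T(z)\psi_\lambda=\Lambda(z)\psi_\lambda,\qquad \Lambda:=\Lambda_\lambda .
\end{equation}

\subsection{The Overlaps}

We need $S(k)$ when one or two rapidities of $\lambda$ are replaced. Write $Q=Q_\lambda$, $Q_a(z)=Q(z)/(z^2-\lambda_a^2)$ and $\Delta(k)=\prod_{i<j}(k_j^2-k_i^2)$, and set
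\begin{equation}\label{Ta}
T_a(z)=\frac{e^{izL_0}Q_a(z-ic)-e^{-izL_0}Q_a(z+ic)}{2iz\,(z^2-\lambda_a^2)}.
\end{equation}
This function is even, and it is entire because $r_a$ is real. With $K(x)=c/(x^2+c^2)$, the Gaudin matrix is
\[
G_{aa}=L_0+\sum_{b\ne a}[K(\lambda_a-\lambda_b)+K(\lambda_a+\lambda_b)],\qquad
G_{ab}=K(\lambda_a+\lambda_b)-K(\lambda_a-\lambda_b).
\]
Its quadratic form is
\[
L_0|y|^2+\sum_{a<b}\big[K(\lambda_a-\lambda_b)(y_a-y_b)^2+K(\lambda_a+\lambda_b)(y_a+y_b)^2\big],
\]
so $\|G^{-1}\|\le1/L_0$.

Let $R_b=e^{i\lambda_bL_0}Q_b(\lambda_b-ic)=r_bQ_b(\lambda_b)$, which is real and nonzero. Then
\begin{equation}\label{TG}
T_a(\lambda_b)=\frac{G_{ab}R_b}{2\lambda_a\lambda_b}.
\end{equation}
For $a=b$ this is l'H\^opital's rule. For $a\neq b$, Eq.~\eqref{Ta} gives $T_a(\lambda_b)=-(R_b/\lambda_b)\Im[(\lambda_b-ic)^2-\lambda_a^2]^{-1}$, and one takes partial fractions.

The next statement is Slavnov's formula for this model \cite{MPC,Wang,KKMNST}. We derive it from \eqref{transfer} by the method of Belliard and Slavnov \cite{BS}.

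\begin{proposition}\label{P2}
$S(k)$ is a constant multiple of $\det[T_a(k_j)]/\Delta(k)$.
\end{proposition}

\begin{proof}
The integral of $\psi_\lambda\,\A_0(z)\psi_k$ over the box is symmetric in $\lambda$ and $k$ for $\Im z>0$, and hence for all $z$. So \eqref{transfer} and \eqref{eig} give
\begin{equation}\label{lin}
[\Lambda_k(z)-\Lambda(z)]\,S(k)=c\,\omega(z)\sum_j\frac{\beta_j(k)}{z^2-k_j^2}\,S(k^{j\to z}).
\end{equation}
Take generic $u=(u_0,\dots,u_N)$ and let $U_i=Q_{u\setminus i}$. For $j\ne i$, direct substitution gives
\[
\frac{(\D U_i)(u_j)}{\omega(u_j)U_j(u_j)}=\frac{c\,\beta_j(u\setminus i)}{u_j^2-u_i^2},
\]
where $\beta_j$ refers to the entry $u_j$. Thus \eqref{lin} with $z=u_i$ and $k=u\setminus i$ reads
\[
\sum_{j=0}^N\frac{S(u\setminus j)}{\omega(u_j)U_j(u_j)}\,\big[(\D-\Lambda)P\big](u_j)=0
\]
for $P=U_i$. The $U_i$ span the even polynomials of degree at most $2N$, so we may take $P=Q_a$. Since $(\D-\Lambda)Q_a=-c\,\omega T_a$, we obtain
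\[
\sum_{j=0}^N T_a(u_j)\,\frac{S(u\setminus j)}{U_j(u_j)}=0,\qquad a=1,\dots,N.
\]
By \eqref{TG} this system has rank $N$ for generic $u$, so its solution is proportional to the vector of signed minors. Now $U_j(u_j)=(-1)^{N-j}\Delta(u)/\Delta(u\setminus j)$. Hence $S(k)\Delta(k)/\det[T_a(k_j)]$ takes the same value on all the lists $u\setminus j$. It is unchanged when any one variable is replaced, so it is constant.
\end{proof}

Define the even functions
\begin{equation}\label{y}
y_a(z)=\sum_b(G^{-1})_{ab}\,\lambda_b\,\frac{T_b(z)}{Q(z)}.
\end{equation}
Cramer's rule and \eqref{TG} turn Proposition~\ref{P2} into
\begin{align}
\frac{S(\lambda^{a\to z})}{S(\lambda)}&=\frac{2\lambda_a}{r_a}\,(z^2-\lambda_a^2)\,y_a(z),\label{S1}\\
\frac{S(\lambda^{a\to z,\,b\to w})}{S(\lambda)}&=\frac{4\lambda_a\lambda_b}{r_ar_b}\,
\frac{\prod_{u=z,w}(u^2-\lambda_a^2)(u^2-\lambda_b^2)}{(\lambda_a^2-\lambda_b^2)(w^2-z^2)}\,
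\big[y_a(z)y_b(w)-y_b(z)y_a(w)\big].\label{S2}
\end{align}
Finally, $B(\pm\lambda_a;\lambda\setminus a)=\pm r_a/(2i\lambda_a)$, which gives
\begin{equation}\label{gam}
\gamma_a(z;\lambda)=-\frac{r_a}{z^2-\lambda_a^2}.
\end{equation}

\subsection{Notation Table/Units}

\begin{center}
\begin{tabular}{ll}
Notation & Meaning\\\hline
$\hbar=2m=1$ & units; a particle of rapidity $k$ has velocity $2k$\\
$L_0$, $L$ & initial and final box lengths\\
$\lambda_a$, $I_a$ & rapidities and quantum numbers of the trapped state\\
$k_j$, $\nu_\lambda$ & asymptotic values of $x_j/2t$, and their joint law\\
$\A(z;k)$ & the statistic \eqref{stat} formed from one image\\
$Q$, $\Lambda$ & $\prod_a(z^2-\lambda_a^2)$, and the transfer-matrix eigenvalue\\
$Z$, $G$ & counting function and Gaudin matrix\\
$\NN$ & size parameter of the problem
\end{tabular}
\end{center}

\subsection{Physical Regime and Choice of Parameters}\label{regime}

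Theorem~\ref{T1} needs no restriction on the parameters. For the quantitative statements we fix an integer $\NN\ge100$ and assume
\begin{equation}\label{hyp}
N\le\NN,\qquad \lambda_NL_0\le\NN,\qquad 8\log\NN\le cL_0\le\NN.
\end{equation}
Since $cL_0=\gamma N$, where $\gamma$ is the Lieb--Liniger parameter, this covers the thermodynamic limit at any fixed $\gamma>0$ and any fixed rapidity cutoff, with $\NN$ proportional to $N$.

In the proofs of Secs.~3.2--3.4 we rescale so that $L_0=1$. We write $A\lesssim A'$ if $|A|\le\NN^{p}A'$ for some absolute constant $p$. We fix
\[
J=\NN^3,\qquad X=\NN^9,\qquad \tau=\NN^{-14}.
\]

From \eqref{Z} and \eqref{hyp} we have $\frac12\le Z'\le\NN$. The solutions of $Z(x)\in\pi\mathbb Z$, which we call \emph{sites}, are therefore at least $\pi/\NN$ apart. The origin is a site. Each positive site is either a rapidity $\lambda_a$ or, by definition, a \emph{hole}. We call $x\in(0,X+1]$ \emph{good} if its distance from every site is at least $\tau/3$.

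For real $x$ put $s(x)=|Q(x+ic)/Q(x)|$. Taking arguments in the definition of $\Lambda$ gives
\begin{equation}\label{signal}
\Lambda(x)=-2(-1)^N\,|2x+ic|\,|Q(x+ic)|\,\frac{\sin Z(x)}{Q(x)}.
\end{equation}
Thus on $x>0$ \emph{the function $\Lambda$ changes sign exactly at the holes}. At a good point $|\sin Z(x)|\ge\tau/10$, so
\begin{equation}\label{margin}
|\Lambda(x)|\ge2\,|2x+ic|\,s(x)\,\tau/10 .
\end{equation}

\section{Results and Discussion}

\subsection{Exact Rapidities from the Asymptotic Density}

\begin{theorem}\label{T1}
Let $N\ge1$, $c>0$ and $L_0>0$, and let the gas be released from any Bethe state $\lambda$. The average $m(z)=\E\,\A(z;k)$, $\Im z>0$, extends to the entire function
\begin{equation}\label{m}
m(z)=\frac{Q(z+ic)}{Q(z)}-2\kappa(z)\sum_a\lambda_a\,y_a(z).
\end{equation}
For every real $x$,
\begin{equation}\label{main}
\boxed{\ \Lambda(x)=\lim_{\eta\downarrow0}\,2\Re\Big[(2x-ic)\,e^{-ixL_0}\,\E\,\A(x+i\eta;k)\Big].\ }
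\end{equation}
Moreover, $Q(z)=\prod_a(z^2-\lambda_a^2)$ is the only monic polynomial that solves Baxter's equation $\D Q=\Lambda Q$. Its coefficients are the unique solution of the $N$ linear equations obtained by imposing this equation at $N$ generic real points. In particular, the asymptotic density determines every $\lambda_a$.
\end{theorem}

\begin{proof}
By \eqref{law} and Lemma~\ref{L1}, $m(z)S(\lambda)=\int\Psi\,\A(z)\Psi$. Since $\Psi$ is supported in the box, we may replace $\A(z)$ by $\A_0(z)$. By \eqref{act} the result is entire in $z$, and \eqref{S1} and \eqref{gam} give \eqref{m}.

Pairing \eqref{eig} with $\Psi$ gives
\[
\Lambda(z)=(2z-ic)e^{-izL_0}m(z)+(2z+ic)e^{izL_0}m(-z).
\]
For real $k$ we have $\overline{\A(z;k)}=\A(-\bar z;k)$. Hence $m(-x)=\overline{m(x)}$ for real $x$, and \eqref{main} follows.

Suppose that a polynomial $P$ satisfies $\D P=\Lambda P$. Then $Q\,\D P=P\,\D Q$, and the coefficient of $e^{-izL_0}$ gives $Q(z)P(z+ic)=P(z)Q(z+ic)$. So $P/Q$ is a periodic rational function, hence a constant. It follows that the $N$ analytic functions $(\D-\Lambda)z^{2i}$, $0\le i<N$, are linearly independent. Their values at $N$ generic real points therefore form an invertible matrix.
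\end{proof}

Eq.~\eqref{m} shows why the inversion is exact. The first term is what one would measure if the velocities were the trapped rapidities. The second term is the whole effect of moving the wall, and it cancels in the combination \eqref{main}.

\subsection{Image-to-Image Fluctuations}

The product \eqref{stat} can be exponentially large in $N$, so an exact identity for its mean might be useless for a finite sample. The next lemma shows that its fluctuations exceed the signal \eqref{margin} by only a polynomial factor.

\begin{lemma}\label{L3}
Assume \eqref{hyp}. If $x$ is good and $0<\eta\le\tau/(24N)$, then
\[
m(x+i\eta)-m(x)\lesssim\eta\,s(x),\qquad
\E\,|\A(x+i\eta;k)|^2\lesssim s(x)^2/\eta^2 .
\]
\end{lemma}

\begin{proof}
Write $s=s(x)$. In the disc $|z-x|\le\tau/(12N)$, each linear factor of $Q(z)$ and of $Q(z\pm ic)$ differs from its value at $x$ by a relative amount of at most $1/(4N)$. Hence $|Q(z\pm ic)/Q(z)|\le4s$ there.

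All the remaining factors that occur below are products of boundedly many terms of the following kinds:
\[
z,\quad\lambda_a,\quad z\pm\lambda_a,\quad\lambda_a\pm\lambda_b\ (a\neq b),\quad z+\bar z,\quad c,\quad e^{iz},
\]
their conjugates, and such linear terms shifted by $\pm ic$. These terms and their inverses are $\lesssim1$. The one exception is $z-\bar z=2i\eta$, which we display. With $\|G^{-1}\|\le1$, Eqs.~\eqref{Ta} and \eqref{y} give $y_a(z)\lesssim s$ in the disc. So $m(z)\lesssim s$ there by \eqref{m}, and Cauchy's estimate proves the first claim.

Now fix $z=x+i\eta$, and let $u$ stand for $z$ or $\bar z$. For $a\ne b$, Eqs.~\eqref{S1}, \eqref{S2} and \eqref{gam} give
\begin{equation}\label{b1}
\frac{S(\lambda^{a\to u})}{S(\lambda)}\lesssim\frac s{|r_a|},\qquad
\frac{S(\lambda^{a\to\bar z,\,b\to z})}{S(\lambda)}\lesssim\frac{s^2}{\eta\,|r_ar_b|},\qquad
\gamma_a(z;\lambda)\lesssim|r_a|.
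\end{equation}
Replacing $\lambda_a$ by $u$ changes only one factor $f$ in $B(\pm\lambda_b;\,\cdot\,)$ and in $\A(z;\,\cdot\,)$. Therefore
\begin{equation}\label{b2}
B(\pm u;\lambda\setminus a)\lesssim s,\qquad
B(\pm\lambda_b;\lambda^{a\to u}\setminus b)\lesssim|r_b|,\qquad
\A(z;\lambda^{a\to\bar z})\lesssim s/\eta .
\end{equation}

Apply Proposition~\ref{P1} to $\psi=\Psi$. It gives
\[
S(\lambda)\,\E|\A(z;k)|^2=\|\A(z)\Psi\|^2=\|\Phi_{\rm in}\|^2+\frac{\|Y\|^2}{2\eta}.
\]
We bound the two terms in turn.

By \eqref{act}, $\Phi_{\rm in}$ is a combination of $\psi_\lambda$ and the $\psi_{\lambda^{a\to z}}$. Inserting this combination for the conjugated factor in the norm, we find
\[
\|\Phi_{\rm in}\|^2=\overline{\A(z;\lambda)}\,m(z)S(\lambda)+\sum_a\overline{\kappa(z)\gamma_a(z;\lambda)}\;\hat\Phi_{\rm in}(\lambda^{a\to\bar z}).
\]
Evaluate the last factor by \eqref{in}, with $\hat\psi=S$. It contains the term $\A S$, the term $j=a$ and the terms $j=b\ne a$. By \eqref{b1} and \eqref{b2}, each is $\lesssim S(\lambda)s^2/(\eta|r_a|)$. The factors $r_a$ cancel, and $\|\Phi_{\rm in}\|^2\lesssim S(\lambda)s^2/\eta$.

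The bounded operator $\A(z)$ commutes with $H$, so it preserves the form domain. Hence $\A(z)\Psi\in H^1$, and its traces from the two sides of $x_N=1$ agree. By \eqref{out}, \eqref{act} and \eqref{beta},
\[
Y=\Phi_{\rm in}(\,\cdot\,,1)=\kappa(z)\sum_{a,j}\gamma_a(z;\lambda)\,\beta_j(\lambda^{a\to z})\,\psi_{\lambda^{a\to z}\setminus j}.
\]
We use this expression for $\overline Y$, and $\hat Y(q)=-\kappa(z)S(q,z)$ for $Y$. This gives
\[
\|Y\|^2=-|\kappa(z)|^2\sum_a\overline{\gamma_a(z;\lambda)}\Big[\overline{\beta_a(\lambda^{a\to z})}\,S(\lambda^{a\to z})+\sum_{b\ne a}\overline{\beta_b(\lambda^{a\to z})}\,S(\lambda^{a\to\bar z,\,b\to z})\Big].
\]
By \eqref{b1} and \eqref{b2} this is $\lesssim S(\lambda)s^2/\eta$, which completes the proof.
\end{proof}

\subsection{Finite Expansion Time and Finite Box}

We next compare a real image with a sample of $\nu_\lambda$. The main tool is the pseudo-conformal identity \cite{GV}.

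\begin{lemma}\label{L4}
Let $L_0=1$, $L>1$, $t\ge1$ and $\theta>0$. The positions $x$ measured in the state $e^{-itH_L}\Psi$ can be coupled with a sample $k$ of $\nu_\lambda$ so that
\[
\mathbb P\Big(\Big|\frac x{2t}-k\Big|>\theta\Big)\le\frac1\theta\sqrt{\frac{N+2E}t}+3\sqrt{\frac{\sqrt N+2t\sqrt E}L}.
\]
\end{lemma}

\begin{proof}
Normalize $\Psi$, and first let $L=\infty$. Write $\psi_t=e^{-itH}\Psi$ and $\hat p=-i\nabla$, and let $V(t)$ be the interaction energy.

We may compute as if $\psi_t$ were the restriction of a Schwartz function. To justify this, multiply $\hat\Psi$ by a smooth cutoff in $|k|$. By Lemma~\ref{L2}, $\hat\Psi/C(-k)\in H^1(\R^N)$. So the norm, the energy and $\|x\Psi\|$ all converge as the cutoff is removed, and the bound \eqref{W1} below passes to the limit.

Dilations preserve $\CC_N$. They scale the kinetic energy quadratically and $V$ linearly. Hence
\[
\frac d{dt}\|x\psi_t\|^2=4\Re\langle x\psi_t,\hat p\psi_t\rangle,\qquad
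\frac d{dt}\Re\langle x\psi_t,\hat p\psi_t\rangle=2E-V .
\]
So the quantity $\Gamma(t)=\|(x-2t\hat p)\psi_t\|^2+4t^2V$ obeys $\Gamma'=4tV$. From $V\le E$ we get $\Gamma(1)\le N+2E$. From $\Gamma'\le\Gamma/t$ we then get $\Gamma(t)\le(N+2E)t$ for $t\ge1$.

Let $g$ be smooth and bounded, with $|\nabla g|\le1$. The continuity equation gives
\[
\Big|\frac d{dt}\int g\Big(\frac x{2t}\Big)|\psi_t|^2\Big|\le\frac{\|(x-2t\hat p)\psi_t\|}{2t^2}\le\frac{\sqrt{N+2E}}{2t^{3/2}}.
\]
Integrating from $t$ to $\infty$ and using Lemma~\ref{L1}, we obtain
\begin{equation}\label{W1}
\Big|\int g\Big(\frac x{2t}\Big)|\psi_t|^2-\int g\,d\nu_\lambda\Big|\le\sqrt{\frac{N+2E}t}.
\end{equation}
Kantorovich duality gives a coupling in which the mean of $|x/2t-k|$ obeys the same bound. Markov's inequality gives the first term of the lemma.

For finite $L$, let $\psi^L_t=e^{-itH_L}\Psi$ and $\chi(x)=\max(0,1-|x|/L)$. Multiplication by $\chi$ maps each of the two form domains into the other. The contact terms cancel in the time derivative, so
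\[
\Big|\frac d{dt}\langle\psi_t^L,\chi\psi_t\rangle\Big|
=\big|\langle\nabla\psi^L_t,\psi_t\nabla\chi\rangle-\langle\psi_t^L\nabla\chi,\nabla\psi_t\rangle\big|\le\frac{2\sqrt E}L .
\]
Thus $\Re\langle\psi_t^L,\chi\psi_t\rangle\ge1-\epsilon$, with $\epsilon=(\sqrt N+2t\sqrt E)/L$. It follows that $\|\psi_t^L-\chi\psi_t\|^2$ and $\|(1-\chi)\psi_t\|^2$ are both at most $2\epsilon$. The two position laws therefore differ by at most $3\sqrt\epsilon$ in total variation.
\end{proof}

\subsection{Recovery of the Quantum Numbers from Finitely Many Images}

\begin{theorem}\label{T2}
There is an absolute constant $p$ with the following property. Let the gas be prepared in an unknown Bethe state satisfying \eqref{hyp}, with $c$, $L_0$ and $\NN$ known. Let it expand for a time $t$ in a box of length $L$, where
\[
t\ge\NN^pL_0^2,\qquad L\ge\NN^p\,t/L_0 .
\]
Let $0<\delta<\frac12$. Take $\lceil\NN^p\log(1/\delta)\rceil$ independent images, each giving all $N$ positions with errors of at most $\NN^{-p}t/L_0$. Then the procedure below returns $I_1,\dots,I_N$ exactly, and hence determines every rapidity, with probability at least $1-\delta$.
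\end{theorem}

The procedure has four steps, stated for $L_0=1$. The proof fixes $\eta$ and the batch size $M$ as powers of $\NN$. Let $P_y(x)=y/[\pi(x^2+y^2)]$ be the Poisson kernel, and let $Z_0(x)=x-\arctan(2x/c)$.

\begin{enumerate}
\item \emph{Signs.} Let $v^{(1)},\dots,v^{(M)}$ be the measured position lists divided by $2t$. At each grid point $x=\tau,2\tau,\dots,X+1$, compute
\[
\tilde m(x)=\frac1M\sum_{l=1}^M\A(x+i\eta;v^{(l)}),
\]
and record the sign of $\Re[(2x-ic)e^{-ix}\tilde m(x)]$.
\item \emph{Holes.} At each interior grid point, take the majority among its sign and those of its two neighbours. For $0\le x\le X$, let $\tilde h(x)$ be the number of changes in this filtered sequence up to $x$. Extend $\tilde h$ as an odd function.
\item \emph{Counting function.} With $\tilde d=(Z_0/\pi-\frac12\operatorname{sgn}-\tilde h)\,\mathbf 1_{[-X,X]}$, compute
\[
\tilde Z=Z_0+\pi\sum_{j=1}^JP_{jc}*\tilde d .
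\]
\item \emph{Quantum numbers.} For $j=0,1,\dots$, let $\xi_j$ be the smallest solution of $\tilde Z=\pi(j+\frac12)$ in $[0,2\NN]$, as long as one exists. Output the integers $j\ge1$ for which $\tilde h(\xi_j)=\tilde h(\xi_{j-1})$.
\end{enumerate}
The steps are repeated on independent batches, and the most frequent output is kept.

\begin{proof}
\emph{Step 1.} We show that, with probability at least $3/4$, the recorded sign equals that of $\Lambda$ at every good grid point. By \eqref{main} and \eqref{margin}, it suffices to have $|\tilde m(x)-m(x)|\le3\zeta s(x)$ at these points, where $\zeta=\tau/40$.

By Lemma~\ref{L3} we can fix $\eta=\NN^{-p_1}$ so that $|m(x+i\eta)-m(x)|\le\zeta s(x)$. With this choice, $\E|\A(x+i\eta;k)|^2\lesssim s(x)^2$.

Let $k^{(1)},\dots,k^{(M)}$ be independent samples of $\nu_\lambda$. There are at most $2\NN^{23}$ grid points. By the inequalities of Chebyshev and Markov and a union bound, we can fix $M=\NN^{p_2}$ and $p_3$ so that, with probability at least $0.9$,
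\[
\Big|\frac1M\sum_l\A(x+i\eta;k^{(l)})-m(x+i\eta)\Big|\le\zeta s(x),\qquad
\frac1M\sum_l|\A(x+i\eta;k^{(l)})|\le\NN^{p_3}s(x)
\]
at all good grid points.

Put $\theta=\zeta\eta/(8N\NN^{p_3})$, and note that $E\le\NN^3$. If $p$ is large enough, Lemma~\ref{L4} couples the images with these samples so that, with probability at least $0.9$, $|v_j^{(l)}-k_j^{(l)}|\le\theta$ for all $j$ and $l$. This includes the measurement errors. The logarithmic derivative of $\A(x+i\eta;k)$ in each real $k_j$ is at most $4/\eta$ in modulus. So replacing $k^{(l)}$ by $v^{(l)}$ changes each term by a relative amount of at most $8N\theta/\eta$, and changes the mean by at most $\zeta s(x)$. The three errors add up to $3\zeta s(x)$. From now on we assume that this event occurs.

\emph{Step 2.} Only the grid point nearest to a site can fail to be good, and sites are more than $10\tau$ apart. Up to an overall sign, the recorded signs around a rapidity are $+\,+\,?\,+\,+$, and the filter removes any change. Around a hole they are $+\,+\,?\,-\,-$, and the filter leaves exactly one change, within $2\tau$ of the hole.

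Let $h(x)$ count the holes in $(0,x)$, extended as an odd function. There are at most $(X+1)\NN/\pi$ holes below $X+1$. Hence
\begin{equation}\label{hL1}
\int_{-X}^X|\tilde h-h|\le4\tau(X+1)\NN/\pi\le2\NN^{-4}.
\end{equation}

\emph{Step 3.} Let $n(x)$ be the odd counting function of the rapidities. Then \eqref{Z} reads $Z=Z_0+\pi P_c*n$. Let $\sigma=\frac12-\{Z/\pi\}$, where the braces denote the fractional part. Counting sites gives $n+h=Z/\pi-\frac12\operatorname{sgn}+\sigma$ almost everywhere. Therefore
\[
n-P_c*n=d+\sigma,\qquad d=Z_0/\pi-\tfrac12\operatorname{sgn}-h,
\]
and in particular $|d|\le3\NN$. Since $P_y*P_{y'}=P_{y+y'}$, iteration yields
\begin{equation}\label{iter}
P_c*n=\sum_{j=1}^JP_{jc}*(d+\sigma)+P_{(J+1)c}*n .
\end{equation}
For $0\le x\le2\NN$, the right side differs from $\sum_jP_{jc}*\tilde d$ by four errors.

(i) We have $|P_y*n(x)|\le2Nx/(\pi y)$. So the last term in \eqref{iter} is at most $1/\NN$.

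(ii) For the terms containing $\sigma$ we shift a contour, as in the derivation of nonlinear integral equations \cite{KBP,DdV}. We have $\sigma=\sum_{l\ge1}\sin(2lZ)/(\pi l)$, with uniformly bounded partial sums, and
\[
e^{2iZ(z)}=-e^{2iz}\,\frac{Q(z-ic)}{Q(z+ic)}\,\frac{2z+ic}{2z-ic}.
\]
This function is bounded and analytic in the strip $0\le\Im z\le c/4$. On the upper edge its modulus is at most $3e^{-c/2}$. For $y\ge c$ and real $u$ we have $|P_y(u-ic/4)|\le\frac43P_y(u)$. Shifting the contour therefore gives $|P_y*e^{2ilZ}|\le\frac43(3e^{-c/2})^l$, and summing over $l$ gives $|P_y*\sigma|\le3e^{-c/2}$. As $c\ge8\log\NN$, these terms contribute at most $3Je^{-c/2}\le3/\NN$.

(iii) The mass of $P_y(x-\cdot)$ outside $[-X,X]$ is at most $2y/X$. So truncating $d$ costs at most $3\NN cJ(J+1)/X\le4/\NN$.

(iv) Since $P_{jc}\le1$, Eq.~\eqref{hL1} shows that replacing $h$ by $\tilde h$ costs at most $2J\NN^{-4}=2/\NN$.

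Altogether,
\[
|\tilde Z-Z|\le10\pi/\NN\le\pi/10\qquad\text{on }[0,2\NN].
\]

\emph{Step 4.} The function $\tilde Z$ is continuous and vanishes at $0$, and $Z(2\NN)\ge\pi I_N+\NN/2$. So $\xi_j$ exists for all $j\le I_N$. Whenever $\xi_j$ exists, $Z(\xi_j)$ is within $\pi/10$ of $\pi(j+\frac12)$. Hence $\xi_j$ is at least $0.4\pi/\NN>2\tau$ away from every site, and $\tilde h(\xi_j)=h(\xi_j)$. Exactly one site lies between $\xi_{j-1}$ and $\xi_j$, namely the one with $Z=\pi j$. It is a rapidity if and only if $h$ does not jump there. The output is therefore $\{I_1,\dots,I_N\}$.

Each batch succeeds with probability at least $3/4$. By Hoeffding's inequality, $O(\log(1/\delta))$ batches reduce the probability of failure to $\delta$.
\end{proof}

\subsection{Physical Interpretation}

The case $N=1$ shows the mechanism and provides a check. There $\A(z)=1-ic(2z+ic)(H-z^2)^{-1}$. Inside the box, the Green's functions of the half-line and of the box differ by
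\[
\frac{e^{izL_0}\,\sin zx\,\sin zx'}{z\sin zL_0}.
\]
This is $e^{izL_0}$ times an even function of $z$. Its expectation reproduces the second term of \eqref{m}, and it drops out of the combination $\mathcal T(z)$. Theorem~\ref{T1} is the interacting many-body form of this relation between resolvents.

The one-body density in $x/t$ is the average of a \emph{sum} over atoms, while \eqref{stat} is a \emph{product}. It is thus the full many-body density, the object considered in Ref.~\cite{Datta}, that yields the exact formula. The law \eqref{law} is absolutely continuous, so no single image displays the trapped rapidities. They emerge only from the average. The feature read off most directly is the set of holes, at which the measured function changes sign.

\subsection{Summary of Results}

(i) For every $N$, every $c>0$ and every Bethe state, the asymptotic many-body density gives the transfer-matrix eigenvalue of the initial box by \eqref{main}.

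(ii) This eigenvalue gives each individual rapidity through a linear system.

(iii) Under \eqref{hyp}, the fluctuations of the measured statistic exceed the signal at good points by at most a polynomial factor.

(iv) Under \eqref{hyp}, an expansion time, a final box length and a number of images polynomial in $\NN$ identify all quantum numbers exactly.

\section{Conclusions and Outlook}

We have shown that a geometric quench followed by imaging is a complete spectroscopy of the Bethe states of a trapped Lieb--Liniger gas. The qualitative correspondence reported in Ref.~\cite{Datta}, and the thermodynamic one of Ref.~\cite{CGK}, are sharpened to an exact inversion at finite $N$. This inversion resolves the change of a single quantum number.

Theorem~\ref{T2} is a statement about scaling and not yet an experimental design. We have not optimized the exponent $p$, and the value given by the proof is large. The theorem assumes that the same eigenstate is prepared in every run and that every atom is detected. It also excludes the nearly ideal regime $cL_0<8\log\NN$, where only Theorem~\ref{T1} applies.

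Natural next questions are the optimal exponent and the effect of missed atoms. For a mixture of Bethe states, \eqref{main} returns the corresponding average of the eigenvalues $\Lambda_\lambda$, and it remains to be seen how much of the mixture can be recovered from polynomially many images.

\begin{thebibliography}{99}\small
\bibitem{Bethe} H. Bethe, Z. Phys. \textbf{71}, 205 (1931).
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{Suth} B. Sutherland, Phys. Rev. Lett. \textbf{80}, 3678 (1998).
\bibitem{Gir} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{RM} M. Rigol and A. Muramatsu, Phys. Rev. Lett. \textbf{94}, 240403 (2005).
\bibitem{MG} A. Minguzzi and D. M. Gangardt, Phys. Rev. Lett. \textbf{94}, 240404 (2005).
\bibitem{Jukic1} D. Juki\'c, R. Pezer, T. Gasenzer and H. Buljan, Phys. Rev. A \textbf{78}, 053602 (2008).
\bibitem{Jukic2} D. Juki\'c, B. Klajn and H. Buljan, Phys. Rev. A \textbf{79}, 033612 (2009).
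\bibitem{CGK} A. S. Campbell, D. M. Gangardt and K. V. Kheruntsyan, Phys. Rev. Lett. \textbf{114}, 125302 (2015).
\bibitem{Mei} Z. Mei, L. Vidmar, F. Heidrich-Meisner and C. J. Bolech, Phys. Rev. A \textbf{93}, 021607 (2016).
\bibitem{Wilson} J. M. Wilson \emph{et al.}, Science \textbf{367}, 1461 (2020).
\bibitem{Malvania} N. Malvania \emph{et al.}, Science \textbf{373}, 1129 (2021).
\bibitem{Dubois} L. Dubois, G. Th\'em\`eze, F. Nogrette, J. Dubail and I. Bouchoule, Phys. Rev. Lett. \textbf{133}, 113402 (2024).
\bibitem{Datta} S. Datta, J. M. Rejcek, R. Datta and M. Olshanii, \emph{Dynamical Fermionization and Emergent Bethe Rapidity Structure in the Spatial Density of Cold quenched Lieb-Liniger gas}, arXiv:2403.11190.
\bibitem{MPC} J. Mossel, G. Palacios and J.-S. Caux, \emph{Geometric quenches in quantum integrable systems}, arXiv:1006.3741.
\bibitem{Slavnov} N. A. Slavnov, Theor. Math. Phys. \textbf{79}, 502 (1989).
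\bibitem{Wang} Y.-S. Wang, Nucl. Phys. B \textbf{622}, 633 (2002).
\bibitem{KKMNST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, G. Niccoli, N. A. Slavnov and V. Terras, J. Stat. Mech. (2007) P10009.
\bibitem{Sot} S. Sotiriadis, \emph{Non-Equilibrium Steady State of the Lieb-Liniger model: multiple-integral representation of the time evolved many-body wave-function}, arXiv:2010.03553.
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993).
\bibitem{Skl} E. K. Sklyanin, J. Phys. A \textbf{21}, 2375 (1988).
\bibitem{Baxter} R. J. Baxter, Ann. Phys. \textbf{70}, 193 (1972).
\bibitem{Ji} Z. Ji, P. Sun, X. Xu, Y. Qiao, J. Cao and W.-L. Yang, \emph{Tensor-Network Analysis of Root Patterns in the XXX Model with Open Boundaries}, arXiv:2512.24182.
\bibitem{Gaudin} M. Gaudin, Phys. Rev. A \textbf{4}, 386 (1971).
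\bibitem{HO} G. J. Heckman and E. M. Opdam, Ann. of Math. \textbf{145}, 139 (1997).
\bibitem{TW} C. A. Tracy and H. Widom, J. Stat. Phys. \textbf{150}, 1 (2013).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, 1975).
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983).
\bibitem{BS} S. Belliard and N. A. Slavnov, \emph{Why scalar products in the algebraic Bethe ansatz have determinant representation}, arXiv:1908.00032.
\bibitem{GV} J. Ginibre and G. Velo, J. Funct. Anal. \textbf{32}, 33 (1979).
\bibitem{KBP} A. Kl\"umper, M. T. Batchelor and P. A. Pearce, J. Phys. A \textbf{24}, 3111 (1991).
\bibitem{DdV} C. Destri and H. J. de Vega, Phys. Rev. Lett. \textbf{69}, 2313 (1992).
\end{thebibliography}

\end{document}
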